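# A short proof of the martingale and pulsating-wave theorems for branching Brownian motion in a periodic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Song and Yang determined when the additive and derivative martingales of branching Brownian motion in a periodic environment have non-zero limits, and used these limits to construct pulsating travelling waves. We give a short proof of these results under the same hypotheses. The necessity and sufficiency of both the $L\log L$ and the $L\log^2L$ conditions follow from first-moment estimates and one application of Itô's formula, to $e^{-M}$ for a positive martingale $M$. No change of measure, spine, killed process or Bessel process is needed.

## 1. Introduction

### The theorem

Let $g\in C^1(\mathbb R)$ be strictly positive and 1-periodic. Let $L$ be a random variable with values in $\{0,1,2,\dots\}$ and mean $m=\mathbf EL\in(0,\infty)$. Under $\mathbb P_x$ we start with one particle at $x$. Particles move as independent Brownian motions. A particle at $y$ branches at rate $g(y)$ and is replaced by $1+L$ particles at $y$, with an independent copy of $L$ each time. Let $N_t$ be the set of particles alive at time $t$, with positions $X_v(t)$.

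For $\lambda\in\mathbb R$, let $\gamma(\lambda)$ be the principal eigenvalue of
$$\mathcal G_\lambda=\tfrac12\partial_x^2-\lambda\partial_x+\tfrac12\lambda^2+mg$$
on $\mathbb T=\mathbb R/\mathbb Z$. Let $\psi(\cdot,\lambda)>0$ be its eigenfunction, with $\int_0^1\psi\,dx=1$. Put $\nu^*=\min_{\lambda>0}\gamma(\lambda)/\lambda$ and let $\lambda^*$ be the minimiser. The additive and derivative martingales are
$$W_t(\lambda)=e^{-\gamma(\lambda)t}\sum_{v\in N_t}e^{-\lambda X_v(t)}\psi(X_v(t),\lambda),\qquad \partial W_t(\lambda)=-\frac{\partial}{\partial\lambda}W_t(\lambda).$$
Lemma 1 shows that these objects are well defined. We write $W(\lambda)$ and $\partial W(\lambda)$ for the almost sure limits as $t\to\infty$.

Let $f(s)=\mathbf Es^{1+L}$. A *pulsating travelling wave* of speed $\nu\ne0$ is a $[0,1]$-valued solution of
$$\partial_tu=\tfrac12u_{xx}+g\,(f(u)-u)\tag{1}$$
such that $u(t+1/\nu,x)=u(t,x-1)$. If $\nu>0$ we require $u(t,-\infty)=0$ and $u(t,+\infty)=1$. If $\nu<0$ these limits are exchanged.

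For $k=1,2$, let $(\mathrm L_k)$ denote the condition $\mathbf E[L(\log^+L)^k]<\infty$.

**Theorem** (Ren–Song–Yang [RSY, Theorems 1.1–1.3]). *For all $x,\lambda\in\mathbb R$, the processes $W_t(\lambda)$ and $\partial W_t(\lambda)$ are $\mathbb P_x$-martingales, and $W(\lambda)$ exists a.s. Moreover:*

**(a)** *Let $|\lambda|<\lambda^*$. If $(\mathrm L_1)$ holds, then $W_t(\lambda)\to W(\lambda)$ in $L^1$ and $W(\lambda)>0$ a.s. Otherwise $W(\lambda)=0$ a.s.*

**(b)** *Let $|\lambda|>\lambda^*$. Then $W_t(\lambda)\to0$ and $\partial W_t(\lambda)\to0$ a.s.*

**(c)** *Let $|\lambda|=\lambda^*$. Then a.s. $W(\lambda)=0$, and $\partial W(\lambda)$ exists and is finite. If $(\mathrm L_2)$ holds, then $\operatorname{sgn}(\lambda)\,\partial W(\lambda)>0$ a.s. Otherwise $\partial W(\lambda)=0$ a.s.*

**(d)** *Suppose that $|\nu|>\nu^*$ and $(\mathrm L_1)$ holds, or that $|\nu|=\nu^*$ and $(\mathrm L_2)$ holds. Let $\lambda$ solve $\gamma(\lambda)=\lambda\nu$ with $0<|\lambda|\le\lambda^*$. Put $Z=W(\lambda)$ in the first case and $Z=|\partial W(\lambda)|$ in the second. Then*
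$$u(t,x)=\mathbb E_x\exp\bigl(-e^{\gamma(\lambda)t}Z\bigr)$$
*is a pulsating travelling wave of speed $\nu$.*

**(e)** *There is no pulsating travelling wave with $|\nu|<\nu^*$.*

We follow the arXiv version of [RSY]. There the wave of speed $-\nu^*$ is printed without the absolute value. It is needed because $\partial W(-\lambda^*)<0$.

### Previous work

For constant $g$, the subject goes back to McKean [Mc], Lalley and Sellke [LS] and Neveu [N]. Probabilistic treatments of the waves were given by Harris [H] and Kyprianou [K]. The sharp condition $(\mathrm L_2)$ is due to Yang and Ren [YR].

For branching random walks, the criterion for the additive martingale is due to Biggins [B], with a short spine proof by Lyons [Ly]. The criterion for the derivative martingale is due to Aïdékon [A] (sufficiency) and Chen [C] (necessity). Mallein and Shi [MS] extended it to branching Lévy processes; see also [LRSY] for multitype processes. The necessity proofs in [YR, C, MS] use a spine conditioned to stay positive and an almost sure divergence criterion for sums or integrals along it.

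For periodic $g$, existence and non-existence of waves were first obtained analytically [BH], and the maximal particle was studied in [LTZ]. The only proof of the full theorem that we know is that of [RSY], which adapts the spine method of [K, YR].

### What is new

The contribution is the proof. Lemma 2 gives both directions of both moment criteria under the original measure, and it makes the following replacements.

| Step | In [RSY] | Here |
|---|---|---|
| $L\log L$ criterion | Spine decomposition; large deviations and a strong law for the spine | Lemma 2 and two first moments |
| Convergence of $\partial W_t(\lambda^*)$ | Killed process and stopping lines | One ordinary stopping time |
| Sufficiency of $(\mathrm L_2)$ | Second spine decomposition; time change to a Bessel-3 process | Lemma 2 and a concave test function |
| Necessity of $(\mathrm L_2)$ | Poisson measure along the spine; Ray–Knight theorem | Lemma 2 and the test function $y^3$ |

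As far as we know, this argument for the $L\log^2L$ criterion is new even for constant $g$. We also prove differentiability of $\psi$ at $\lambda=0$, and prove (e) assuming only $m<\infty$. The corresponding lemmas of [RSY] exclude $\lambda=0$ and assume $(\mathrm L_1)$, respectively.

Several ingredients are borrowed, although we prove them here.

- The coordinate $h$ below is from [RSY], and the use of a barrier is from [H, K].
- Integral tests such as (8) are classical in proofs of the Kesten–Stigum theorem [AN].
- Lemma 2 is a concrete form of the principle that convergence of a martingale is governed by its predictable characteristics [LR].
- It is well known that the derivative martingale is carried by particles at distance of order $\sqrt t$ from the front; see [BCF] for finer results.
- Sections 6 and 7 follow the usual route from martingale limits to waves [N, K, RSY].

### Standard facts used

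Besides textbook analysis and stochastic calculus, we use three facts. Here $B$ is a Brownian motion started at $x$ under $\Pi_x$.

1. **Krein–Rutman.** The principal eigenpair exists, and its eigenspace is one-dimensional.

2. **Many-to-one** (see [HR]). For Borel $q\ge0$,
$$\mathbb E_x\sum_{v\in N_t}q(X_v(t))=\Pi_x\Bigl[e^{m\int_0^tg(B_s)ds}q(B_t)\Bigr].$$
In particular $\mathbb E_x|N_t|\le e^{m\|g\|_\infty t}$, and the process does not explode.

3. **McKean's representation** [INW, Mc]. For Borel $u_0:\mathbb R\to[0,1]$, the function $\mathbb E_x\prod_{v\in N_t}u_0(X_v(t))$ is a classical solution of (1) for $t>0$. If $u_0$ is continuous, it is the only $[0,1]$-valued solution with initial value $u_0$. This needs only $m<\infty$, which makes $f$ Lipschitz on $[0,1]$.

The letters $c,C$ denote positive constants that do not depend on $t$ or $x$.

## 2. The eigenfunction and first moments

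We usually suppress $\lambda$. Set
$$w=\log\psi-\lambda x,\qquad h=-\partial_\lambda w=x-\frac{\partial_\lambda\psi}{\psi},$$
$$H(t,x)=e^{w(x)-\gamma t},\qquad Y(t,x)=h(x)+\gamma't.$$
Primes on $\gamma$ are derivatives in $\lambda$, and primes on functions of $x$ are derivatives in $x$. The functions $w'$ and $h(x)-x$ are periodic. For a function $q(t,x)$, write
$$S_t[q]=\sum_{v\in N_t}q(t,X_v(t)).$$
Then $W_t=S_t[H]$ and $\partial W_t=S_t[HY]$.

**Lemma 1.** *The map $\lambda\mapsto(\psi,\gamma)\in C^2(\mathbb T)\times\mathbb R$ is smooth, $\gamma$ is even, and $0<c\le h'\le C$. The minimiser $\lambda^*$ exists and is unique. The function $\gamma-\lambda\gamma'$ is positive on $[0,\lambda^*)$ and vanishes at $\lambda^*$. On $(0,\lambda^*]$, the ratio $\gamma/\lambda$ decreases strictly from $\infty$ to $\nu^*$.*

*Proof.* The adjoint of $\mathcal G_\lambda$ is $\mathcal G_{-\lambda}$. Pairing with $\psi(\cdot,-\lambda)$ shows that any eigenvalue of $\mathcal G_\lambda$ with a positive eigenfunction equals $\gamma(-\lambda)$. So $\gamma$ is even, and no other eigenvalue has a positive eigenfunction.

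The linearisation of the equations $(\mathcal G_\lambda-\gamma)\psi=0$, $\int\psi=1$ is
$$(\chi,a)\longmapsto\Bigl((\mathcal G_\lambda-\gamma)\chi-a\psi,\ \int_0^1\chi\Bigr),\qquad C^2(\mathbb T)\times\mathbb R\to C(\mathbb T)\times\mathbb R.$$
It is injective: for an element of the kernel the same pairing gives $a=0$, so $\chi$ is a multiple of $\psi$ with integral zero. It is a compact perturbation of the isomorphism $(\chi,a)\mapsto(\frac12\chi''-\chi,a)$, so it is invertible. The implicit function theorem gives a smooth local branch of eigenpairs. The eigenfunctions on this branch stay positive, so they are the principal ones.

The eigenvalue equation reads
$$\tfrac12w''+\tfrac12(w')^2+mg=\gamma.\tag{2}$$
Differentiate once and twice in $\lambda$. With the periodic function $\rho=\partial_\lambda^2w$, we get
$$\tfrac12h''+w'h'=-\gamma',\qquad \tfrac12\rho''+w'\rho'+(h')^2=\gamma''.\tag{3}$$
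The first equation says $(e^{2w}h')'=-2\gamma'e^{2w}$, so $e^{2w}h'$ is monotone. If the periodic function $h'$ had a zero, it would therefore vanish identically. Since $\int_0^1h'=1$, we obtain $c\le h'\le C$. The second equation, at a minimum of $\rho$, now gives $\gamma''>0$.

Integrating $\mathcal G_\lambda\psi=\gamma\psi$ over a period gives
$$\gamma(\lambda)\ge\tfrac12\lambda^2+m\min g.\tag{4}$$
So $\gamma/\lambda$ tends to $\infty$ at both ends of $(0,\infty)$. Its derivative is $-(\gamma-\lambda\gamma')/\lambda^2$, and $(\gamma-\lambda\gamma')'=-\lambda\gamma''<0$ for $\lambda>0$. The remaining claims follow. ∎

Let $\mathcal D=\partial_t+\frac12\partial_x^2+mg$. By (2) and (3), for $\Phi\in C^2(\mathbb R)$,
$$\mathcal D[H\Phi(Y)]=\tfrac12(h')^2H\,\Phi''(Y).$$
Suppose that $\Phi''$ has at most polynomial growth. Then $q=H\Phi(Y)$ and the derivatives $\partial_tq,q_x,q_{xx}$ grow at most exponentially. The many-to-one formula and Itô's formula for $B$ show that $S_t[q]-\int_0^tS_s[\mathcal Dq]\,ds$ has constant mean, from any starting time and place. By the branching property,
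$$S_t[H\Phi(Y)]-\frac12\int_0^tS_s\bigl[(h')^2H\,\Phi''(Y)\bigr]\,ds\quad\text{is a martingale.}\tag{5}$$
Taking $\Phi=1$ and $\Phi(y)=y$ shows that $W_t$ and $\partial W_t$ are martingales. Since $W_t>0$, it converges a.s. to a finite limit.

We use two symmetries. First, for $n\in\mathbb Z$,
$$(W_t,\partial W_t)_{t\ge0}\text{ under }\mathbb P_{x+n}\ \overset d=\ e^{-\lambda n}(W_t,\ \partial W_t+nW_t)_{t\ge0}\text{ under }\mathbb P_x.\tag{6}$$
Second, the reflected process $(-X_v)$ has branching rate $g(-x)$, eigenfunctions $\psi(-x,-\lambda)$ and the same $\gamma$. Its martingales are $W_t(-\lambda)$ and $-\partial W_t(-\lambda)$, and reflection reverses the speed of a wave. We may therefore **assume $\lambda\ge0$ and $\nu>0$** from now on.

## 3. The key lemma

For $s\ge0$ put
$$A(s)=\mathbf E[L\min(1,sL)].$$
This function is continuous and nondecreasing, with $A(0)=0$. Since $L$ is integer-valued,
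$$m\min(1,s)\le A(s)\le m,\qquad A(Rs)\le RA(s)\quad(R\ge1).\tag{7}$$
Fix $a>0$ and $k\in\{1,2\}$. For $L\ge1$, the integral $\int_0^\infty r^{k-1}\min(1,Le^{-ar})\,dr$ lies between two constant multiples of $1+(\log L)^k$. Hence, by Fubini's theorem,
$$(\mathrm L_k)\iff\int_0^\infty r^{k-1}A(e^{-ar})\,dr<\infty.\tag{8}$$

**Lemma 2.** *Let $q\in C^{1,2}$ satisfy $\mathcal Dq=0$, and let $\tau\le\infty$ be a stopping time such that $M_t=S_{t\wedge\tau}[q]$ is a martingale. Suppose that, for a constant $K$, we have $q>0$ and $|q_x|\le Kq$ at all points $(t,X_v(t))$ with $t\le\tau$. Let $M_\infty=\lim M_t$.*

**(i)** *With $C$ depending only on $K$, $g$ and $m$,*
$$0\le\mathbb E_xe^{-M_\infty}-e^{-M_0}\le C\,\mathbb E_x\int_0^\tau S_t[qA(q)]\,dt.$$

**(ii)** *If $\mathbb P_x(M_\infty>0,\ \tau=\infty)>0$, there is $\kappa>0$ with the following property. If $\varepsilon(t)>0$ is continuous and*
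$$\mathbb E_x\bigl[S_t[q\mathbf 1_{\{q<\varepsilon(t)\}}];\ t<\tau\bigr]\le\kappa\quad\text{for all large }t,$$
*then $\int_0^\infty A(\varepsilon(t))\,dt<\infty$.*

We will take $\varepsilon(t)$ of order $e^{-at}$ for the additive martingale and of order $e^{-a\sqrt t}$ for the derivative martingale. By (8), this accounts for the two moment conditions.

*Proof.* Between branching times, $S_t[q]$ has drift $S_t[\partial_tq+\frac12q_{xx}]=-S_t[mgq]$, and its quadratic variation grows at rate $S_t[q_x^2]$. Each particle branches at rate $g$, and then adds $Lq$ to the sum. By Itô's formula,
$$e^{-M_t}-\int_0^{t\wedge\tau}e^{-M_s}S_s[\Gamma]\,ds,\qquad\text{where}\quad\Gamma=\tfrac12q_x^2+g\,\mathbf E\bigl[e^{-Lq}-1+Lq\bigr]\ge0,$$
is a local martingale. Take expectations along a localising sequence. Bounded convergence for the first term and monotone convergence for the second give
$$\boxed{\ \mathbb E_xe^{-M_\infty}-e^{-M_0}=\mathbb E_x\int_0^\tau e^{-M_t}S_t[\Gamma]\,dt.\ }\tag{9}$$
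For $r\ge0$ we have $\frac13r\min(1,r)\le e^{-r}-1+r\le r\min(1,r)$. So at every particle, up to time $\tau$,
$$\tfrac13(\min g)\,qA(q)\le\Gamma\le\tfrac12K^2q^2+\|g\|_\infty\,qA(q).\tag{10}$$

(i) Each particle has $q\le M_t$, so
$$e^{-M_t}q^2\le e^{-q}q^2\le q\min(1,q)\le qA(q)/m.$$
Insert this and the upper bound of (10) into (9).

(ii) Put $3\kappa=\mathbb E_x[M_\infty e^{-M_\infty};\tau=\infty]>0$. By bounded convergence, $\mathbb E_x[M_te^{-M_t};t<\tau]\ge2\kappa$ for large $t$. Since $A$ is nondecreasing, for large $t$ we get
$$\mathbb E_x\bigl[e^{-M_t}S_t[qA(q)];\,t<\tau\bigr]\ge A(\varepsilon(t))\,\mathbb E_x\bigl[e^{-M_t}\bigl(M_t-S_t[q\mathbf 1_{\{q<\varepsilon(t)\}}]\bigr);\,t<\tau\bigr]\ge\kappa A(\varepsilon(t)).$$
The left side is integrable in $t$, by the lower bound of (10) and because (9) is at most 1. ∎

## 4. Non-critical parameters

### The case $0\le\lambda<\lambda^*$

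Since $H_x=w'H$, Lemma 2 applies with $\tau=\infty$ and $q=\theta H$, with $K$ independent of $\theta>0$.

**Necessity of $(\mathrm L_1)$.** Suppose $\mathbb P_x(W>0)>0$. For $a>m\|g\|_\infty$,
$$\mathbb E_xS_t[H\mathbf 1_{\{H<e^{-at}\}}]\le e^{-at}\,\mathbb E_x|N_t|\to0.$$
Lemma 2(ii) gives $\int_0^\infty A(e^{-at})\,dt<\infty$, which is $(\mathrm L_1)$.

**Sufficiency of $(\mathrm L_1)$.** The function $p\mapsto p\gamma(\lambda)-\gamma(p\lambda)$ vanishes at $p=1$, where its derivative is $\gamma-\lambda\gamma'>0$. Choose $p\in(1,2)$ with $2a:=p\gamma(\lambda)-\gamma(p\lambda)>0$. Then $S_t[H^p]\le Ce^{-2at}W_t(p\lambda)$. Separating the cases $H\le e^{-at}$ and $H>e^{-at}$ gives
$$HA(H)\le HA(e^{-at})+me^{at}H^p.$$
Hence, under $(\mathrm L_1)$,
$$\mathbb E_x\int_0^\infty S_t[HA(H)]\,dt\le\int_0^\infty\bigl(W_0(\lambda)A(e^{-at})+CW_0(p\lambda)e^{-at}\bigr)dt<\infty.$$
By Lemma 2(i) and dominated convergence,
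$$0\le W_0-\mathbb E_xW=\lim_{\theta\downarrow0}\frac{\mathbb E_xe^{-\theta W}-e^{-\theta W_0}}{\theta}\le C\lim_{\theta\downarrow0}\mathbb E_x\int_0^\infty S_t[HA(\theta H)]\,dt=0.$$
Scheffé's lemma gives convergence in $L^1$. This proves (a), except for almost sure positivity, which is proved in Section 6.

### The case $\lambda>\lambda^*$

Put $\xi_v=X_v(t)+\nu^*t$. The sum $\sum_{v\in N_t}e^{-\lambda^*\xi_v}\le CW_t(\lambda^*)$ is a.s. bounded in $t$. In particular the $\xi_v$ are a.s. bounded below, uniformly in $t$ and $v$. It follows that $\sum_{v\in N_t}(1+|\xi_v|)e^{-\lambda\xi_v}$ is a.s. bounded in $t$ too. Since $\gamma(\lambda)>\lambda\nu^*$,
$$W_t(\lambda)+|\partial W_t(\lambda)|\le C(1+t)\,e^{-(\gamma(\lambda)-\lambda\nu^*)t}\sum_{v\in N_t}(1+|\xi_v|)e^{-\lambda\xi_v}\longrightarrow0.$$
This proves (b).

## 5. The critical parameter

Let $\lambda=\lambda^*$. Since $\gamma=\lambda\gamma'$, the product $He^{\lambda Y}$ is a positive continuous periodic function of $x$ alone. So for some $c_0\in(0,1)$,
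$$c_0e^{-\lambda Y}\le H\le c_0^{-1}e^{-\lambda Y}.\tag{11}$$

Start from an $x$ large enough that $h(x)>1$, and stop the whole population at
$$\tau=\inf\Bigl\{t\ge0:\ \min_{v\in N_t}Y(t,X_v(t))\le1\Bigr\}.$$
Paths are continuous and children are born at their parent's position, so all particles have $Y\ge1$ up to and including time $\tau$. For $q=HY$ we have $q_x=H(w'Y+h')$, so $|q_x|\le Kq$ where $Y\ge1$. Lemma 2 therefore applies, with $K$ independent of $x$, to the positive martingale
$$M_t=\partial W_{t\wedge\tau},\qquad M_0=h(x)W_0,\qquad W_0=e^{-\lambda x}\psi(x,\lambda).$$

### Three estimates

If $\tau<\infty$, some particle has $Y=1$ at time $\tau$, so $W_\tau\ge c_0e^{-\lambda}$. The maximal inequality gives
$$\mathbb P_x(\tau<\infty)\le CW_0.\tag{12}$$
As $x\to\infty$, this bound is $o(M_0)$, and $M_0\to0$.

Next, let $F\ge0$ be continuous and integrable on $[0,\infty)$, with at most linear growth. Define $\Phi$ by $\Phi''(y)=-F(|y|)$, $\Phi(0)=0$ and $\Phi'(0)=\int_0^\infty F$. For $y\ge0$ we have $\Phi'(y)=\int_y^\infty F$, so $\Phi(y)\ge0$, and $\Phi(y)=o(y)$ as $y\to\infty$. Stop (5) at $t\wedge\tau$, take expectations, and drop the nonnegative term $S_{t\wedge\tau}[H\Phi(Y)]$. Using $h'\ge c$ and letting $t\to\infty$, we get
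$$\mathbb E_x\int_0^\tau S_t[HF(Y)]\,dt\le CW_0\,\Phi(h(x))=o(M_0)\qquad(x\to\infty).\tag{13}$$

Finally, stop (5) with $\Phi(y)=y^3$:
$$\mathbb E_xS_{t\wedge\tau}[HY^3]=M_0h(x)^2+3\,\mathbb E_x\int_0^{t\wedge\tau}S_s[(h')^2HY]\,ds\le M_0\bigl(h(x)^2+Ct\bigr).\tag{14}$$

### Convergence

On $\{\tau=\infty\}$ we have $\partial W_t=M_t\to M_\infty\in[0,\infty)$. For $R>0$ and $y\ge0$ we have $1\le y/R+e^{R-y}$, so on the same event
$$W_t\le M_t/R+e^RS_t[He^{-Y}].$$
By (13), the last term is a.s. integrable in $t$ on this event, so its lower limit is $0$. Hence $W\le M_\infty/R$ for every $R$, and $W=0$ on $\{\tau=\infty\}$.

Thus the event that $W=0$ and $\partial W_t$ converges in $[0,\infty)$ has probability at least $1-CW_0$, which tends to 1 as $x\to\infty$. By (6), the probability of this event is 1-periodic in $x$. So it equals 1 for every $x\in\mathbb R$. It then follows from (6) that $\mathbb P_x(\partial W>0)$ is also 1-periodic.

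### Sufficiency of $(\mathrm L_2)$

Where $Y\ge1$, (11) gives $q\le Ce^{-\lambda Y/2}$. By (7),
$$qA(q)\le CHF(Y),\qquad F(r)=rA(e^{-\lambda r/2}).$$
Under $(\mathrm L_2)$, $F$ is integrable by (8). Lemma 2(i) and (13) give $\mathbb E_xe^{-M_\infty}=e^{-M_0}+o(M_0)$. By (12), $\partial W=M_\infty$ outside an event of probability $o(M_0)$. Therefore
$$1-\mathbb E_xe^{-\partial W}\sim M_0\sim xe^{-\lambda^*x}\psi(x,\lambda^*)\qquad(x\to\infty).$$
In particular $\mathbb P_x(\partial W>0)>0$ for all large $x$, and by periodicity for all $x$.

### Necessity of $(\mathrm L_2)$

Suppose $\mathbb P_x(\partial W>0)>0$ for some $x$. By periodicity and (12), after adding a large integer to $x$ we have $h(x)>1$ and $\mathbb P_x(M_\infty>0,\tau=\infty)>0$. Fix this $x$ and take $\kappa$ from Lemma 2(ii).

Let $\varepsilon(t)=c_0e^{-\lambda R\sqrt t}$. By (11), if $Y\ge1$ and $q<\varepsilon(t)$, then $Y>R\sqrt t$. So for $t\ge1$, (14) gives
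$$\mathbb E_x\bigl[S_t[q\mathbf 1_{\{q<\varepsilon(t)\}}];\,t<\tau\bigr]\le\frac{\mathbb E_xS_{t\wedge\tau}[HY^3]}{R^2t}\le\frac{M_0(h(x)^2+C)}{R^2}.$$
Choose $R$ so that this is at most $\kappa$. Lemma 2(ii) and (7) give $\int_0^\infty A(e^{-\lambda R\sqrt t})\,dt<\infty$. Substituting $t=r^2$ and using (8) yields $(\mathrm L_2)$.

This proves (c), except for almost sure positivity.

## 6. Positivity and existence of waves

Let $Z=W(\lambda)$ with $0\le\lambda<\lambda^*$ under $(\mathrm L_1)$, or $Z=\partial W(\lambda)$ with $\lambda=\lambda^*$ under $(\mathrm L_2)$. We have shown that $0\le Z<\infty$ a.s. and that $\mathbb P_x(Z>0)>0$ for every $x$.

Let $W^v$ and $\partial W^v$ be the martingales of the subtree of $v\in N_s$, with time counted from $s$. Then
$$W_{s+t}=e^{-\gamma s}\sum_{v\in N_s}W^v_t,\qquad\partial W_{s+t}=e^{-\gamma s}\sum_{v\in N_s}\bigl(\partial W^v_t+\gamma's\,W^v_t\bigr).$$
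Let $t\to\infty$ here and in (6), and recall that $W(\lambda^*)=0$. In both cases we obtain
$$Z=e^{-\gamma s}\sum_{v\in N_s}Z_v,\qquad(Z,\mathbb P_{x+n})\overset d=(e^{-\lambda n}Z,\mathbb P_x)\quad(n\in\mathbb Z).\tag{15}$$
Given the process up to time $s$, the $Z_v$ are independent, and $Z_v$ has the law of $Z$ under $\mathbb P_{X_v(s)}$.

**Positivity.** The function $z(x)=\mathbb P_x(Z=0)$ is periodic and everywhere less than 1. By (15),
$$z(x)=\mathbb E_x\prod_{v\in N_s}z(X_v(s)).$$
Take $s=1$ and keep only the factor from the line of first children. This gives $z(x)\le\Pi_x[z(B_1)]$. The right side is continuous, periodic and less than 1, so $\bar z:=\sup z<1$.

The population size never decreases, and it jumps up at rate at least $\mathbf P(L\ge1)\min g>0$. So $|N_s|\to\infty$ a.s., and $z(x)\le\mathbb E_x\bar z^{|N_s|}\to0$. Thus $Z>0$ a.s., which completes (a) and (c).

**Proof of (d).** Let $\lambda>0$ and $\nu=\gamma/\lambda$. Define $u(t,x)=\mathbb E_x\exp(-e^{\gamma t}Z)$ for all $t\in\mathbb R$. The first identity in (15) gives
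$$u(t+s,x)=\mathbb E_x\prod_{v\in N_s}u(t,X_v(s)),$$
so $u$ is a classical solution of (1) by McKean's representation. The second identity gives, for $n\in\mathbb Z$,
$$u(t,x+n)=\mathbb E_x\exp\bigl(-e^{\gamma t-\lambda n}Z\bigr)=u(t-n/\nu,x).$$
The case $n=-1$ is the pulsating relation. Since $0<Z<\infty$, the middle expression tends monotonically to 1 as $n\to\infty$ and to 0 as $n\to-\infty$. By Dini's theorem both limits are uniform in $x\in[0,1]$. Hence $u(t,+\infty)=1$ and $u(t,-\infty)=0$.

## 7. There are no slower waves

Let $\underline X_t=\min_{v\in N_t}X_v(t)$. We first show, assuming only $m<\infty$, that
$$\limsup_{t\to\infty}\underline X_t/t\le-\nu^*\quad\text{a.s.}\tag{16}$$

Suppose first that $L$ is bounded. For $0<\mu<\lambda<\lambda^*$,
$$W_t(\lambda)\le C\exp\bigl\{-(\gamma(\lambda)-\gamma(\mu))t-(\lambda-\mu)\underline X_t\bigr\}\,W_t(\mu).$$
By (a), both martingales have finite positive limits. Hence
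$$\limsup_{t\to\infty}\frac{\underline X_t}{t}\le-\frac{\gamma(\lambda)-\gamma(\mu)}{\lambda-\mu}.$$
As $\mu,\lambda\uparrow\lambda^*$, the right side tends to $-\gamma'(\lambda^*)=-\nu^*$.

For general $L$ and $j\ge1$, keep only the first $1+\min(L,j)$ children at each branching. This subpopulation is a process of the same kind, with associated quantities $m_j,\gamma_j,w_j,\nu_j^*$, and $m_j\uparrow m$. Subtract the two equations (2) at a maximum of the periodic function $w-w_j$. This gives
$$\gamma(\lambda)-\gamma_j(\lambda)\le(m-m_j)\|g\|_\infty\quad\text{for all }\lambda.$$
By (4), $\gamma_j\ge(1-o(1))\gamma$ uniformly in $\lambda$, so $\liminf_j\nu_j^*\ge\nu^*$. The bounded case gives $\limsup_t\underline X_t/t\le-\nu_j^*$ for every $j$, and (16) follows.

Now suppose that $u$ is a pulsating travelling wave of speed $\nu\in(0,\nu^*)$. By the pulsating relation, McKean's representation and the periodicity of $g$, for integers $n\ge1$,
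$$u(1,x)=u(1+n/\nu,\,x+n)=\mathbb E_x\prod_{v\in N_{n/\nu}}u\bigl(1,X_v(n/\nu)+n\bigr)\le\mathbb E_x\,u\bigl(1,\underline X_{n/\nu}+n\bigr).$$
By (16), $\underline X_{n/\nu}+n\to-\infty$ a.s., so the right side tends to 0. Thus $u(1,\cdot)\equiv0$, which contradicts $u(1,+\infty)=1$. This proves (e) and completes the proof of the theorem. ∎
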